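\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{observation}[thm]{Observation}


\title{Doubled paths and \\ Fully Active Cops and Robber in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Three cops can capture a robber in every planar graph, but their strategy requires them to stand still from time to time. Gromovikov, Kinnersley and Seamone asked how many cops are needed in planar graphs when every player must move in every turn. The answer was known to be three or four. In this paper we show that it is four, by constructing planar graphs of bounded degree and arbitrarily large girth in which three such cops lose. We also prove that three cops win in every planar graph as soon as one of them is allowed to pass, and deduce that the answer for bipartite planar graphs is three.
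\end{abstract}

\section{Introduction}

\emph{Cops and robber} is a pursuit game that goes back to Quilliot \cite{Quilliot} and to Nowakowski and Winkler \cite{NW}; the version with several cops is due to Aigner and Fromme \cite{AF}. A team of cops is placed on vertices of a connected graph $G$, and then a robber selects a vertex. The two sides take turns, beginning with the cops. In a turn, each member of the side to play either moves along an edge or \emph{passes}. The robber is \emph{captured} when he shares a vertex with a cop, and he wins if this never happens. The least number of cops that can force a capture is the \emph{cop number} $c(G)$. Aigner and Fromme proved that $c(G)\le 3$ for every planar graph $G$, and Andreae \cite{Andreae} extended this bound to graphs with no $K_{3,3}$-minor. We refer to \cite{BN} for general background.

Offner and Ojakian \cite{OO} studied versions of the game that prescribe how many cops may move, or must move, in a turn. It is natural to ask which of these restrictions the planar bound can survive. If only one cop may move at a time, then it fails, as shown by Gao and Yang \cite{GY} (see also Lim \cite{Lim}). If two cops may move at a time, then it holds. This was proved by Gonz\'alez Hermosillo de la Maza and Mohar \cite{GM}, and was recently extended to the torus, the Klein bottle and the projective plane by Lehner and Sun \cite{LS}.

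Our subject is the opposite restriction. Call a player \emph{active} if that player is never allowed to pass, and \emph{flexible} otherwise. In the \emph{fully active game} of Gromovikov, Kinnersley and Seamone \cite{GKS}, all cops and the robber are active, and the number of cops needed is the \emph{active cop number} $c_a(G)$. They proved that $c(G)-1\le c_a(G)\le 2c(G)$, with both bounds attained, and that $c_a(G)\le2$ for outerplanar graphs. They also observed that an active cop cannot in general guard an isometric path, which is the basic step of the planar strategy, and they asked for the largest active cop number of a planar graph. Das and Gahlawat \cite{DG} lowered the upper bound from six to four, even against a flexible robber. (Bradshaw and Hosseini \cite{BH} attribute a bound of four to Gonz\'alez Hermosillo de la Maza and Mohar as well.) The dodecahedron needs three cops, so the answer was known to be three or four.

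Our main result, Theorem \ref{main}, settles the problem: there are planar graphs with active cop number four. The examples are obtained from a weighted planar graph on 110 vertices by replacing every edge with two long parallel paths and attaching odd cycles. The weights are chosen so that, whenever the cops close all of the robber's escape routes, at most one of them is close to him. To make progress, that cop would have to wait for one turn, and the odd cycles let the robber deny her the parity that could replace waiting.

Our second result, Theorem \ref{oneflexible}, shows that this is as far as the failure goes. Two active cops and one flexible cop win in every planar graph, and indeed in every graph with no $K_{3,3}$-minor. This strengthens both the bound of Aigner and Fromme and that of Das and Gahlawat. It also implies that $c_a(G)\le3$ when $G$ is planar and bipartite, so odd cycles are unavoidable in our examples. Together, the two theorems determine all teams of active and flexible cops that win in every planar graph (Corollary \ref{teams}).

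\subsection{Basic notation}

The game is always played on a finite connected simple graph $G$ with at least two vertices. We refer to a cop as ``she'' and to the robber as ``he''. The distance in a graph $H$ is denoted by $d_H$, and is infinite between different components; we write $d$ for $d_G$. A set $R\subseteq V(G)$ is \emph{connected} if the induced subgraph $G[R]$ is connected, and $N(R)$ is the set of vertices outside $R$ that have a neighbor in $R$. If $x$ and $y$ are vertices of a path $P$, then $xPy$ is the subpath between them. A walk is \emph{even} or \emph{odd} according to its length.

A path $P=p_0p_1\cdots p_k$ in $H$ is \emph{isometric} in $H$ if $d_H(p_i,p_j)=|i-j|$ for all $i$ and $j$. Following \cite{GM}, a \emph{bypath} of an isometric path $P$ is a path in $H$ from some $p_i$ to some $p_j$ that has length $j-i\ge2$ and has no internal vertex on $P$. If there is none, then $P$ is \emph{bypath-free} in $H$.

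\section{Wide shadows and active cops}\label{sect:shadow}

In this section $H$ is a subgraph of $G$, not necessarily connected, and $P=p_0p_1\cdots p_k$ is an isometric path in $H$. We assume that the robber is in $H$ and uses only edges of $H$. He is allowed to pass, and his current position is denoted by $r$. A cop \emph{guards} a path if she plays a strategy that captures the robber, at the latest in the next turn, should he step on that path.

For a nonempty subpath $X$ of $P$, let
$$S_P(r,X)=\{p_t : |t-i|\le d_H(r,p_i)\text{ for every }p_i\in V(X)\}.$$
A cop who is in $S_P(r,X)$ after each of her moves guards $X$. The set $S_P(r)=S_P(r,P)$ is the \emph{wide shadow} of $r$, introduced in \cite{GM}. Note that $S_P(r)\subseteq S_P(r,X)$. We say that a cop \emph{follows} $P$ in $H$ if she is in $S_P(r)$ after each of her moves. The next lemma is essentially contained in \cite{GM}; we prove it in the form that we need.

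\begin{lemma}\label{interval}
Let $X$ be a nonempty subpath of $P$.
\begin{enumerate}
\item[$(i)$] We have $S_P(r,X)=\{p_a,\dots,p_b\}$ for some $a\le b$, and each of $a$ and $b$ changes by at most one in a turn of the robber.
\item[$(ii)$] If $k\ge1$, the path $P$ is bypath-free in $H$, and $r\notin V(P)$, then $|S_P(r)|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S_P(r,X)$ consists of the vertices $p_t$ with $a\le t\le b$, where
$$a=\max\Big\{0,\ \max_{p_j\in V(X)}\big(j-d_H(r,p_j)\big)\Big\},\qquad b=\min\Big\{k,\ \min_{p_i\in V(X)}\big(i+d_H(r,p_i)\big)\Big\}.$$
Both numbers change by at most one in a turn. As $P$ is isometric, $j-i\le d_H(r,p_i)+d_H(r,p_j)$ for all $i$ and $j$, which gives $a\le b$. This proves $(i)$.

For $(ii)$, take $X=P$ and suppose that $a=b$. Since $r\notin V(P)$ and $k\ge1$, we have $a\le k-1$ and $b\ge1$. Hence $a>0$ and $b<k$, so $j-d_H(r,p_j)=i+d_H(r,p_i)$ for some $i$ and $j$. Thus $r$ lies on a shortest $(p_i,p_j)$-path in $H$. The part of that path which contains $r$ and meets $P$ precisely in its two ends is a bypath of $P$, a contradiction.
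\end{proof}

Part $(i)$ of the next lemma is the guarding lemma of Aigner and Fromme \cite{AF}. Part $(ii)$ lets a cop change her path without giving up the part that the two paths share. It is a version of an observation of Andreae \cite{Andreae}; see also \cite{KMT}.

\begin{lemma}\label{flexible}
The following statements hold for a flexible cop.
\begin{enumerate}
\item[$(i)$] After finitely many turns, she can follow $P$.
\item[$(ii)$] Let $P'$ be another isometric path in $H$, and let $X$ be a nonempty common subpath of $P$ and $P'$. If she follows $P$, then after finitely many turns she can follow $P'$, while guarding $X$ throughout.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, the cop walks to $P$. From then on she passes if she is in $S_P(r)$, and otherwise takes a step along $P$ towards $S_P(r)$. By Lemma \ref{interval}$(i)$, the shadow cannot get from one side of her to the other in a single turn. So she keeps her direction until she is in $S_P(r)$, which takes at most $k$ steps. By the same lemma she then stays in it.

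For $(ii)$, she first walks along $P$ until she is on $X$. Each of these steps reduces her distance to every vertex of $X$ by one, so she is in $S_P(r,X)$ after each move. Once she is on $X$, she is also in $S_{P'}(r,X)$. She now applies the strategy from $(i)$ to $P'$. After a move of the robber she is at most one step away from the interval $S_{P'}(r,X)$, and this interval contains $S_{P'}(r)$. Her move towards $S_{P'}(r)$ therefore ends in $S_{P'}(r,X)$, so $X$ remains guarded.
\end{proof}

An active cop can guard a path when the shadow leaves her room to move back and forth. This was shown by Das and Gahlawat \cite{DG}, who state it for what they call convex paths.

\begin{lemma}[\cite{DG}]\label{active}
Suppose that $P$ is bypath-free in $H$. After finitely many turns an active cop can guard $P$, provided that the robber stays off $P$ in the meantime.
\end{lemma}

\begin{proof}
If $k=0$, the cop goes to $p_0$ and oscillates along an edge of $G$ incident with it. Otherwise, let $p_a$ be the first vertex of $S_P(r)$. By Lemma \ref{interval}$(ii)$ we also have $p_{a+1}\in S_P(r)$, so it suffices for her to be at $p_a$ or $p_{a+1}$ after each move.

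She goes to $p_0$ and walks along $P$. If she is at $p_t$ with $t<a$, and the robber's turn changes $a$ to $a'$, then $t+1\le a'+1$. Thus she cannot overshoot, and she eventually reaches one of the two vertices. Suppose now that $t\in\{a,a+1\}$. Each of $a'$ and $a'+1$ differs from $t$ by at most two. The one whose parity differs from that of $t$ differs from it by exactly one, and she moves to the corresponding vertex.
\end{proof}

\section{When one cop may pass}

We now show that a single flexible cop is enough to recover the classical bound. As in \cite{AF}, two paths will enclose the robber. As in \cite{BH,DG,GM}, a path with bypaths will be rerouted until it has none. The point is to do the rerouting with only one spare cop, who is active. We achieve this by always using the bypath that ends first.

Planarity enters only through the following lemma.

\begin{lemma}\label{theta}
Let $G$ be a graph with no $K_{3,3}$-minor, let $R\subseteq V(G)$ be connected, and let $x$ and $y$ be distinct vertices of a cycle $C$ in $G-R$. Let $A_1$ and $A_2$ be the interiors of the two $(x,y)$-paths in $C$. If $T$ is an $(x,y)$-path whose interior is nonempty and contained in $R$, then no component of $G[R]-V(T)$ has neighbors in both $A_1$ and $A_2$.
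\end{lemma}

\begin{proof}
Suppose that a component $R'$ does. Since $R$ is connected, $R'$ also has a neighbor in the interior $A_3$ of $T$. Then each of $A_1,A_2,A_3$ is adjacent to each of $x,y,R'$, which gives a $K_{3,3}$-minor.
\end{proof}

For a set $R\subseteq V(G)$ and a path $Q$, let $H(R,Q)$ be the graph formed by $Q$, by $G[R]$, and by all edges between $R$ and $V(Q)$. If $H(R',Q')$ is a subgraph of $H(R,Q)$, then distances in it are at least as large. Hence, if $Q'$ is isometric in $H(R,Q)$ and a cop is in the robber's wide shadow on $Q'$, then both facts remain true in $H(R',Q')$, provided that the robber is in $R'$. We use this without further mention.

\begin{thm}\label{oneflexible}
Let $G$ be a graph with no $K_{3,3}$-minor. From any initial position, two active cops and one flexible cop can capture a flexible robber in $G$.
\end{thm}

\begin{proof}
A \emph{stage} is a triple $(R,P,Q)$ with the following properties.
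\begin{enumerate}
\item[a)] The robber is in the connected set $R$, and $G-R$ is nonempty and connected.
\item[b)] $P$ and $Q$ are disjoint, possibly empty, paths in $G-R$, and $N(R)\subseteq V(P)\cup V(Q)$. Either each of them has at most one vertex, or both are subpaths of a cycle $C$ in $G-R$.
\item[c)] An active cop guards $P$ against a robber coming from $R$.
\item[d)] $Q$ is isometric in $H(R,Q)$, and the flexible cop follows $Q$ in that graph.
\end{enumerate}
An empty path needs no cop, and cops without a task move arbitrarily. In a stage, the robber cannot leave $R$ without being captured, and at least one active cop is free. To start, an active cop guards a vertex $x$. If $R$ is the robber's component of $G-x$, then $(R,x,\varnothing)$ is a stage.

We show that from any stage the cops either capture the robber or reach a stage with a smaller set $R'$. This proves the theorem. In every case $R'$ will be the robber's component after deleting from $G[R]$ a nonempty connected set that has a neighbor outside $R$. Consequently (a) will hold automatically. Let $H=H(R,Q)$.

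\medskip
\noindent\emph{Case 1: $Q=q_0q_1\cdots q_k$ has a bypath in $H$.} Choose a bypath $B$, from $q_i$ to $q_j$ with $i<j$, for which $j$ is minimum. Its interior lies in $R$. By this choice, $Q_0=q_0Qq_{j-1}$ is isometric and bypath-free in $H(R,Q_0)$, so the free active cop can guard $Q_0$ by Lemma \ref{active}.

Let $Q'$ be obtained from $Q$ by replacing $q_iQq_j$ with $B$. It has the same ends and length as $Q$, so it is isometric in $H$. Once $Q_0$ is guarded, the flexible cop uses Lemma \ref{flexible}$(ii)$ to follow $Q'$ while guarding $q_jQq_k$. The robber remains confined to $R$ during this time. Afterwards, if he has not been captured, he is in a component $R'$ of $G[R]-V(B)$.

Since $Q$ has more than one vertex, the cycle $C$ exists. Let $A_1$ be the interior of $q_iQq_j$. If $R'$ has no neighbor in $A_1$, then $(R',P,Q')$ is a stage, with the cycle obtained from $C$ by replacing $q_iQq_j$ with $B$. Otherwise Lemma \ref{theta} gives $N(R')\subseteq V(A_1)\cup V(B)$. The cop on $Q_0$ already guards $A_1$, and by Lemma \ref{flexible}$(ii)$ the flexible cop can pass from following $Q'$ to following $B$ while guarding $B$. Then $(R',A_1,B)$ is a stage, with the cycle $B\cup q_iQq_j$.

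\medskip
\noindent\emph{Case 2: $Q$ is empty or bypath-free in $H$.} The free active cop guards $Q$ by Lemma \ref{active}. The flexible cop is now free, and the roles of $P$ and $Q$ are symmetric.

Suppose first that one of these paths, say $P$, contains at least two vertices of $N(R)$. Then $C$ exists. Let $x$ and $y$ be the first and last vertices of $P$ in $N(R)$, and let $T$ be shortest among the $(x,y)$-paths whose interior is nonempty and contained in $R$. Then $T$ is isometric in $H(R,T)$, and the flexible cop follows it by Lemma \ref{flexible}$(i)$. Let $R'$ be the robber's component of $G[R]-V(T)$, and let $A_1$ be the interior of $xPy$. If $R'$ has no neighbor in $A_1$, then $N(R')\subseteq V(Q)\cup V(T)$, and $(R',Q,T)$ is a stage with the cycle obtained from $C$ by replacing $xPy$ with $T$. Otherwise Lemma \ref{theta} shows that $(R',A_1,T)$ is a stage, with the cycle $T\cup xPy$.

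In the remaining situation $N(R)$ has one or two vertices. If $N(R)=\{x,y\}$, choose $T$ and $R'$ as in the previous paragraph and let the flexible cop follow $T$. Since $G-R$ is connected, $T$ lies on a cycle of $G-R'$, and $(R',\varnothing,T)$ is a stage. If $N(R)=\{x\}$, the flexible cop goes to a neighbor $s\in R$ of $x$ and stays there. Then $(R',x,s)$ is a stage, where $R'$ is the robber's component of $G[R]-s$.
\end{proof}

Two active cops on adjacent vertices can simulate a flexible cop, by exchanging places whenever she would pass \cite{GKS}. So Theorem \ref{oneflexible} contains the bound of \cite{DG}: four active cops capture even a flexible robber in any planar graph. In a bipartite graph, one active cop of the right parity is enough for the simulation.

\begin{cor}\label{bipartite}
Every bipartite planar graph $G$ satisfies $c_a(G)\le3$. There is a bipartite planar graph in which an active robber evades two cops, even flexible ones.
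\end{cor}

\begin{proof}
Place the three cops so that each color class contains one. Whichever vertex the robber chooses, some cop is at odd distance from him. As nobody passes, this holds before each turn of the cops. This cop imagines a flexible cop starting at her vertex, and the team plays the strategy of Theorem \ref{oneflexible}.

She keeps within distance one of the imaginary cop as follows. Suppose that the imaginary cop goes from $p$ to $p'$, where possibly $p'=p$. If the real cop is not at $p$, she moves to $p$. If she is at $p$, she moves to $p'$, or to any neighbor when $p'=p$. If the imaginary cop moves onto the robber, then the real cop ends her move at an even distance of at most one from him, so she has captured him. If the robber moves onto the imaginary cop, then the real cop is adjacent to him and captures him next.

For the second claim, subdivide every edge of the dodecahedron once. Suppose that it is the robber's turn at an original vertex $x$ that holds no cop. Since the dodecahedron has girth five, each cop is within distance two of at most one of the three original neighbors of $x$. The robber can therefore run to one of these neighbors that no cop can reach in two moves, and repeat. He starts at an original vertex at distance at least two from both cops.
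\end{proof}

\section{The active cop number of planar graphs}

The robber's strategy will be to stay at one of a set of special vertices, and to run to another when he can get there safely. Strategies of this general form were used against cops who move one at a time in \cite{GY,Lim}. We need a planar graph in which the escape routes are hard to close in two senses: two cops cannot close them all, and neither can three cops of whom two are close to the robber. We first build a weighted graph with this property.

Let $D$ be the dodecahedron. A \emph{corner} is a pair $(v,F)$, where $F$ is a face of $D$ and $v$ is a vertex of $F$. The vertices of the weighted graph $W$ are the 20 vertices, the 30 edges and the 60 corners of $D$. Its edges are as follows:
\begin{itemize}
\item $v$ is joined to each corner $(v,F)$, with weight 4;
\item $e$ is joined to $(v,F)$, with weight 5, if $e$ is an edge of $F$ that contains $v$;
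\item $v$ is joined to each edge $e$ that contains $v$, with weight 7;
\item $(u,F)$ is joined to $(v,F)$, with weight 7, if $uv$ is an edge of $F$.
\end{itemize}
To see that $W$ is planar, draw the five corners of each face $F$ as a small pentagon inside $F$, join each corner to its vertex, and erase the edges of $D$. In the place of each edge $e$ there is now a hexagonal face. Put the vertex $e$ in it and join it to the six vertices of the hexagon. See Figure \ref{figW}. The vertices and corners of $D$ are called the \emph{homes} of $W$. Shortest paths in $W$ are understood with respect to the weights.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.9, lab/.style={fill=white,inner sep=1.5pt,font=\small}]
\foreach \a in {30,150,270}{
  \draw[line width=1.8pt] (0,0)--({\a+60}:1);
  \draw[line width=1.8pt] ({\a+30}:1.732)--(\a:2)--({\a-30}:1.732);
  \draw[dashed] ({\a+60}:1)--(\a:1)--({\a-60}:1);
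  \draw[dashed] ({\a+30}:1.732)--(\a:1)--({\a-30}:1.732);
  \draw (0,0)--(\a:2);
  \draw ({\a+60}:1)--({\a+30}:1.732);
  \draw ({\a-60}:1)--({\a-30}:1.732);
}
\node[lab] at (0,0) {$v$};
\node[lab] at (150:1) {$e_1$};
\node[lab] at (30:1) {$e_2$};
\node[lab] at (270:1) {$e_3$};
\node[lab] at (150:2) {$u_1$};
\node[lab] at (30:2) {$u_2$};
\node[lab] at (270:2) {$u_3$};
\node[lab] at (90:1) {$x$};
\node[lab] at (210:1) {$(v,F_2)$};
\node[lab] at (330:1) {$(v,F_1)$};
\node[lab] at (120:1.732) {$x_1$};
\node[lab] at (60:1.732) {$x_2$};
\node[lab] at (180:1.732) {$z_1$};
\node[lab] at (0:1.732) {$z_2$};
\node[lab] at (240:1.732) {$(u_3,F_2)$};
\node[lab] at (300:1.732) {$(u_3,F_1)$};
\end{tikzpicture}
\end{center}
\caption{The graph $W$ around a vertex $v$ of the dodecahedron, with $x=(v,F_3)$. Thick edges have weight 4, dashed edges have weight 5, and thin edges have weight 7.}\label{figW}
\end{figure}

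\begin{lemma}\label{targets}
For every home $x$ of $W$ there is a graph $U_x$, whose vertices are homes different from $x$ and are called the \emph{targets} of $x$, such that the following statements hold.
\begin{enumerate}
\item[$(i)$] For each target $y$, all shortest $(x,y)$-paths in $W$ begin with the same edge, called the \emph{direction} of $y$. Different targets have different directions.
\item[$(ii)$] If $yz\in E(U_x)$, then every shortest $(y,z)$-path in $W$ passes through $x$.
\item[$(iii)$] $U_x$ is not bipartite, and no two of its vertices cover all of its edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a vertex of $D$ with neighbors $u_1,u_2,u_3$. Let $e_i=vu_i$, and let $F_i$ be the face at $v$ that does not contain $u_i$. Put
$$x=(v,F_3),\quad x_1=(u_1,F_3),\quad x_2=(u_2,F_3),\quad z_1=(u_1,F_2),\quad z_2=(u_2,F_1).$$
It suffices to treat the homes $v$ and $x$. We define
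\begin{itemize}
\item $U_v$ as the triangle on $(v,F_1),(v,F_2),(v,F_3)$, together with an edge from $(v,F_i)$ to $u_i$ for each $i$;
\item $U_x$ as the triangle on $v,x_1,x_2$, together with the edge $z_1z_2$.
\end{itemize}
Both graphs satisfy $(iii)$.

Call an edge of $W$ \emph{light} if its weight is 4 or 5, and \emph{heavy} otherwise. The light edges are exactly those with one end a corner and the other end not a corner. Hence a path has an even number of light edges if and only if its ends are both corners or both non-corners. Every path with at least three edges has weight at least 12, and if its number of light edges is even, then its weight is at least 15. The following table concerns five pairs of nonadjacent vertices, and lists all their common neighbors.
\begin{center}
\begin{tabular}{c|c|c}
ends & middle vertex (weight) of each two-edge path & weight of any other path\\ \hline
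$v,\ u_1$ & $e_1$ (14) & $\ge15$\\
$x,\ z_1$ & $e_1$ (10) & $\ge15$\\
$(v,F_1),\ (v,F_2)$ & $v$ (8), \ $e_3$ (10) & $\ge15$\\
$v,\ x_1$ & $x$ (11), \ $e_1$ (12) & $\ge12$\\
$x_1,\ x_2$ & $x$ (14) & $\ge15$
\end{tabular}
\end{center}
Every edge of $W$ is the unique shortest path between its ends, because all weights lie between 4 and 7. With the first two rows and symmetry, this proves $(i)$. The last three rows prove $(ii)$ for the edges of the two triangles. Up to symmetry, two pairs remain.

Consider $x=(v,F_3)$ and $u_3$. The path $xve_3u_3$ has weight 18. In an $(x,u_3)$-path that avoids $v$, the second vertex is one of $e_1,e_2,x_1,x_2$, and the last but one is an edge or a corner at $u_3$. As $u_3$ is not on $F_3$, these two vertices are neither equal nor adjacent in $W$. So the path has at least four edges. It has an odd number of light edges, so either it has a heavy edge or it has at least five edges. Its weight is thus at least 19, and every shortest $(x,u_3)$-path passes through $v$.

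Finally, consider $z_1$ and $z_2$. The path $z_1e_1xe_2z_2$ has weight 20. A neighbor of $z_1$ is either $u_1$, or an edge containing $u_1$, or a corner of $F_2$. A neighbor of $z_2$ is either $u_2$, or an edge containing $u_2$, or a corner of $F_1$. Now $u_1$ and $u_2$ are nonadjacent in $D$, $u_1$ is not on $F_1$, and $u_2$ is not on $F_2$. Therefore no vertex in the first list is equal or adjacent to a vertex in the second, and every $(z_1,z_2)$-path has at least four edges. Its number of light edges is even, so if its weight is at most 20, then it consists of exactly four light edges. In that case its middle vertex is a corner $(w,F)$ which, for $i=1,2$, is adjacent to $u_i$ or to an edge containing $u_i$. It follows that $F$ contains $u_1$ and $u_2$, and that $w$ is equal or adjacent in $D$ to each of them. Hence $(w,F)=(v,F_3)=x$, as required.
\end{proof}

Fix an odd integer $g\ge3$ and put $M=4g$. Let $G_0$ be obtained from $W$ by replacing each edge of weight $w$ with two internally disjoint paths of length $Mw$. We call them the two \emph{strands} of that edge. Let $G$ be obtained from $G_0$ by attaching to every home a \emph{pendant cycle} of length $g$, which has no other vertex in common with the rest of the graph. Then $G$ is planar, and has girth $g$ and maximum degree 14.

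A path in $G$ between two vertices of $W$ corresponds to a path in $W$, and its length is $M$ times the weight of the latter. In particular, its length is even, and if it is not a shortest path then it exceeds the distance between its ends by at least $M$. The graph $G_0$ is bipartite, so changing parity is costly.

\begin{observation}\label{parity}
Let $p,q\in V(G_0)$. A $(p,q)$-walk in $G$ whose length differs in parity from $d(p,q)$ has length at least $d(p,q)+g$.
\end{observation}

Indeed, removing from the walk all its excursions into pendant cycles leaves a walk in $G_0$, whose length is at least $d(p,q)$ and has the same parity. So one of the excursions is an odd closed walk, and has length at least $g$.

From now on we consider the fully active game in $G$ with three cops. A cop \emph{threatens} a home $x$ if her vertex is joined to $x$ by an even walk of length less than $g$, where length zero is allowed. A position is \emph{safe} if it is the robber's turn, he is at a home $x$, and no cop threatens $x$.

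Consider a safe position. A cop is \emph{near} if her distance from $x$ is less than $2g$, and \emph{far} otherwise. Any cop on the pendant cycle at $x$ would threaten $x$, so a near cop is in the interior of a strand incident with $x$. For a target $y$ of $x$, put $L_y=d(x,y)$, which is even. A cop \emph{blocks} $y$ if her vertex is joined to $y$ by a walk of length at most $L_y$, or by an even walk of length less than $L_y+g$.

\begin{lemma}\label{blocking}
In a safe position with the robber at $x$, the following statements hold.
\begin{enumerate}
\item[$(i)$] Suppose that a cop does not block the target $y$, and that the robber runs to $y$ along a shortest path. Then this cop does not meet him during these $L_y$ rounds, and she does not threaten $y$ after her $L_y$-th move.
\item[$(ii)$] A near cop on a strand of the edge $e$ blocks no target whose direction is different from $e$.
\item[$(iii)$] The targets blocked by any one cop form an independent set in $U_x$.
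\end{enumerate}
\end{lemma}

\begin{proof}
If the cop meets the robber at the vertex he reaches in his $s$-th move, then she has made at most $s$ moves. Continuing along his path gives a walk of length at most $L_y$ from her initial vertex to $y$. Next, since she is active, her first $L_y$ moves form a walk of length exactly $L_y$. If she then threatens $y$, this extends to an even walk to $y$ of length less than $L_y+g$. In both cases she would block $y$. This proves $(i)$.

For $(ii)$, let the cop be at $c$, let $y$ be a target whose direction is not $e$, and consider a $(c,y)$-walk. Suppose that it avoids $x$. Then the part of the strand from $x$ to $c$, followed by this walk, contains an $(x,y)$-path beginning with that strand. By Lemma \ref{targets}$(i)$, such a path has length at least $L_y+M$. So the walk has length greater than $L_y+M-2g>L_y+g$. Suppose instead that the walk passes through $x$, and split it there. The first part has positive length and the second has length at least $L_y$, so the total exceeds $L_y$. If the total is even, then the parts have the same parity. If both are even, the first has length at least $g$, as the position is safe. If both are odd, the second has length at least $L_y+g$ by Observation \ref{parity}. Hence the cop does not block $y$.

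By $(ii)$ and Lemma \ref{targets}$(i)$, a near cop blocks at most one target. So in proving $(iii)$ we may suppose that a far cop at $c$ blocks both ends of an edge $yz$ of $U_x$. Then $d(c,y)<L_y+g$ and $d(c,z)<L_z+g$. Since $d(c,x)\ge2g$, shortest paths from $c$ to $y$ and to $z$ avoid $x$. Thus there is a $(y,z)$-path that avoids $x$ and has length less than $L_y+L_z+2g$. But by Lemma \ref{targets}$(ii)$ we have $d(y,z)=L_y+L_z$, and every $(y,z)$-path avoiding $x$ has length at least $d(y,z)+M$. This is a contradiction.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
For every odd $g\ge3$ there is a planar graph $G$ of girth $g$ and maximum degree $14$ with $c_a(G)=4$. Consequently, the maximum active cop number of a planar graph is exactly four.
\end{thm}

\begin{proof}
Let $G$ be the graph constructed above. Four active cops suffice in every planar graph, by \cite{DG} or by the remark after Theorem \ref{oneflexible}. We show that the robber evades three.

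There are 80 homes, at pairwise distance at least $4M$. So the robber can start at a home whose distance from every cop is greater than $g$, and the position after the first turn of the cops is safe. It remains to show that from any safe position he can reach another one, after a positive number of rounds and without being captured.

Let him be at $x$. If some target of $x$ is blocked by no cop, he runs to it, and Lemma \ref{blocking}$(i)$ shows that he reaches a safe position. So assume that every target is blocked. Since $U_x$ is not bipartite, Lemma \ref{blocking}$(iii)$ shows that
\begin{equation}\label{twocops}
\text{no two cops together block all targets of $x$.}
\end{equation}
Moreover, at most one cop is near. Indeed, two near cops block at most two targets, and the other targets would form an independent set, being blocked by the third cop. Then two vertices would cover all edges of $U_x$, contrary to Lemma \ref{targets}$(iii)$.

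During the next $g$ rounds every far cop stays at distance at least $g$ from $x$. So in that time she cannot threaten $x$, nor reach $x$, a neighbor of $x$, or the pendant cycle at $x$. We distinguish two cases.

\medskip
\noindent\emph{Case 1: No cop is near, or the near cop is at even distance from $x$.} The robber goes once around the pendant cycle at $x$, which takes $g$ rounds. Only a near cop could interfere. If there is one, let $t$ be her initial distance from $x$. The position was safe and $t$ is even, so $t>g$, and she cannot reach $x$ in $g$ moves. If she threatened $x$ after these $g$ moves, then there would be an odd walk of length less than $2g$ from her initial vertex to $x$. By Observation \ref{parity}, such a walk has length at least $t+g>2g$. Hence the new position is safe.

\medskip
\noindent\emph{Case 2: The near cop is at odd distance from $x$.} Let her be on a strand of the edge $e$. By (\ref{twocops}), some target $y$ is blocked by neither of the far cops. So $y$ is blocked by the near cop, and its direction is $e$ by Lemma \ref{blocking}$(ii)$. The robber moves to the neighbor $x'$ of $x$ on the \emph{other} strand of $e$. This vertex is unoccupied and lies on a shortest $(x,y)$-path. The near cop must now move. She ends on her own strand at even distance from $x$, possibly at $x$ itself.

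Suppose that she is not at $x$. Then the robber returns to $x$. She must move again, and ends on her strand at odd distance from $x$. By Observation \ref{parity}, every even walk from her to $x$ has length greater than $g$. The new position is therefore safe.

Suppose that she is at $x$. Then the robber continues from $x'$ to $y$ along a shortest path. In total he runs along a shortest $(x,y)$-path, so by Lemma \ref{blocking}$(i)$ the far cops neither meet him nor threaten $y$ at the end. After $s$ rounds of this run, where $1\le s\le L_y$, he is at distance $s$ from $x$, while the remaining cop is at distance at most $s-1$ from $x$. So she does not meet him either. After her visit to $x$ she makes exactly $L_y-1$ moves. If she then threatened $y$, there would be an odd $(x,y)$-walk of length less than $L_y-1+g$, contrary to Observation \ref{parity}. Again the new position is safe, which completes the proof.
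\end{proof}

\begin{cor}\label{teams}
A team of active and flexible cops can capture the robber in every planar graph if and only if it has at least four members, or it has three members of whom at least one is flexible. This holds whether the robber is active or flexible.
\end{cor}

\begin{proof}
A flexible cop can play as an active one, and additional cops do no harm. So the teams described win against a flexible robber by Theorem \ref{oneflexible} and the remark following it. Every other team loses to an active robber in some planar graph, by Corollary \ref{bipartite} if it has at most two members, and by Theorem \ref{main} if it consists of three active cops.
\end{proof}

\end{document}
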